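\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the annealed heat kernel estimates\\for FIN processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the annealed heat kernel estimates of Croydon, Hambly and Kumagai for Fontes-Isopi-Newman (FIN) processes on resistance spaces. It applies to every stable index $\alpha\in(0,1)$, and so also removes the restriction $\alpha>\alpha_c$ from their theorem.
\end{abstract}

\section{Introduction}

Replacing the speed measure of one-dimensional Brownian motion by an $\alpha$-stable random measure produces the Fontes-Isopi-Newman (FIN) diffusion. It was constructed in \cite{FIN} to describe Bouchaud's trap model at large scales, and sub-Gaussian bounds on its annealed displacement are due to \v{C}ern\'y \cite{Cer} and Cabezas \cite{Cab}. Croydon, Hambly and Kumagai carried the construction over to spaces with a resistance form in \cite{CHKtime}, and in \cite[Theorem 1.1]{CHK} they bounded the annealed heat kernel from both sides. Their proof, the only one we know of, needs $\alpha$ to exceed a threshold $\alpha_c$, equal to $(\sqrt5-1)/2$ on the line. They ask in \cite[Remark 1.2]{CHK} whether the annealed on-diagonal kernel is finite below this threshold, and a similar restriction appears for the discrete model in \cite[Theorem 1.4]{ACK}. Here we give a shorter proof, in which no threshold arises.

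The setting is that of \cite{CHK}. Let $(\mathcal{E},\mathcal{F})$ be a regular resistance form on a set $F$, in the sense of \cite{Kig}, whose resistance metric $R$ makes closed bounded sets compact. Let $\mu$ be a locally finite, non-atomic Borel measure of full support. The resulting Dirichlet form on $L^2(F,\mu)$ is assumed recurrent. Its Hunt process $(X,(P_x)_{x\in F})$ has jointly measurable local times $L_s(z)$.

Fix $\alpha\in(0,1)$. Under a probability measure $\mathbf{P}$, and independently of $X$, take a Poisson process $(m_i,z_i)$ on $(0,\infty)\times F$ of intensity $\alpha m^{-1-\alpha}dm\,\mu(dz)$, and put
\[\nu:=\sum_i m_i\delta_{z_i},\qquad A_s:=\int_F L_s(z)\nu(dz).\]
The FIN process $X^\nu$ is $X$ run at the inverse of the clock $A$. We write $P_x^\nu$ for probabilities with $\nu$ fixed, $\mathbb{P}_x$ for their average under $\mathbf{P}$, and $p^\nu_t(x,y)$ for the transition density of $X^\nu$ with respect to $\nu$.

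Let $B(x,r)$ be the open ball for $R$, and $R_F\in(0,\infty]$ the diameter of $(F,R)$. The notation $f\asymp g$ means that each side is at most a constant multiple of the other. The hypotheses are as follows.
\begin{description}
\item[Uniform volume growth with volume doubling (UVD)] For some non-decreasing function $v:(0,\infty)\to(0,\infty)$, we have $v(2r)\asymp v(r)\asymp\mu(B(x,r))$, uniformly in $x\in F$ and $r\in(0,R_F+1)$.
\item[Metric comparison (MC)] We are given a metric $d$ on $F$ and $\beta>0$ with $d\asymp R^\beta$.
\item[Geodesic metric comparison (GMC)] The metric $d$ in MC is geodesic.
\end{description}
Set $h(r):=rv(r)^{1/\alpha}$, with $h(0):=0$, and $h^{-1}(t):=\inf\{r:\:h(r)\geq t\}$. Given $x,y\in F$ and $t,a>0$, let
\begin{equation}\label{nadef}
N(a):=\sup\left\{n\geq1:\:\frac{at}{n}\leq h\left(\left(\frac{d(x,y)}{n}\right)^{1/\beta}\right)\right\}.
\end{equation}
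We use the conventions $\sup\emptyset=0$ and $e^{-\infty}=0$.

\begin{thm}\label{main}
Let $\alpha\in(0,1)$, and suppose that $X$ is a diffusion.\\
(a) Under UVD and MC, there are constants $a,c_1,c_2\in(0,\infty)$ such that
\[\mathbf{E}\left(p_t^\nu(x,y)\right)\leq\frac{c_1h^{-1}(t)}{t}e^{-c_2N(a)},\qquad\forall x,y\in F,\:t\in(0,h(R_F)).\]
(b) Under UVD and GMC, there are constants $a,c_1,c_2\in(0,\infty)$ such that
\[\mathbf{E}\left(p_t^\nu(x,y)\right)\geq\frac{c_1h^{-1}(t)}{t}e^{-c_2N(a)},\qquad\forall x,y\in F,\:t\in(0,h(R_F)).\]
\end{thm}

For example, for the FIN diffusion on $\mathbb{R}$ and any $\alpha\in(0,1)$, the annealed heat kernel lies between two functions of the form
\[c_1t^{-1/(1+\alpha)}\exp\left(-c_2|x-y|^{1+\alpha}/t^{\alpha}\right).\]
The estimates given in \cite{CHK} for the Sierpinski gasket and carpet extend to all $\alpha$ in the same way.

The proof rests on two observations. The first is that averaging over $\nu$ turns the clock $A_s$ into the functional $\int L_s^\alpha d\mu$ of $X$ alone. This functional is subadditive along the path, and additive over disjoint regions. These two properties give the lower and upper bounds on travel times by the same short computation.

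The second is that the theorem is unaffected if the factor $e^{-N(a)}$ is raised to a fixed power. We can therefore pass from travel times to densities with a single ball about $y$. Relative to $h^{-1}(t)$, its radius is exponentially small in $N(a)$ for the upper bound, and exponentially large for the lower bound. This replaces the path decomposition and random scales in the upper bound of \cite{CHK}. It also replaces the near-diagonal estimate and the chaining of densities through a favourable environment in their lower bound. No mean exit time estimates or stable tail asymptotics are needed. The threshold disappears because our upper bound involves only negative moments of the mass of a ball, and these are all finite.

Several ingredients have earlier sources. Chaining of crossing times goes back to Barlow and Bass \cite{BB}; see \cite{LS} for a recent version with concentric shells. The use of disjoint regions along the path to exploit the independence in $\nu$ comes from \cite[Theorem 5.1(a)]{CHK}, of which Proposition \ref{travel}(a) is a form. Integrating a stable noise against local times is familiar from Kesten and Spitzer \cite{KS}. Lemma \ref{lt} is a probabilistic version of the covering argument for resistances in \cite{BCK,Kum}, and our on-diagonal inequalities adapt arguments from the same papers. Inequality \eqref{hit} is a variant of \cite[Lemma 6.3]{CHK}, where it serves for quenched bounds on the line. We prove all of these in the form in which we use them, and no result of \cite{CHK} is assumed.

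Section \ref{framesec} lists the background that we quote. Section \ref{ltsec} contains the local time estimates at a single scale, and Section \ref{travelsec} chains them into bounds on travel times. Theorem \ref{main} is deduced in Section \ref{hksec}.

\section{Framework}\label{framesec}

From now on, UVD and MC hold and $X$ is a diffusion. The letters $c,C$ denote positive, finite constants that depend only on $\alpha$ and the constants in these hypotheses, and may change from line to line. We write
\[V(x,r):=\nu(B(x,r)),\qquad \tau_x:=\inf\{s\geq0:\:X_s=x\},\qquad T(x,r):=\inf\{s\geq0:\:X_s\notin B(x,r)\}.\]
Note that these stopping times refer to $X$, not to $X^\nu$.

\paragraph{Scale functions.} If $R_F<\infty$, replace $v(r)$ by $v(r\wedge R_F)$, so that UVD holds for all $r>0$. This does not alter $h^{-1}(t)$ for $t<h(R_F)$. By MC it affects the condition in \eqref{nadef} only for $n\leq C$, so it changes $N(a)$ by at most $C$, which can be absorbed into $c_1$. By doubling, there is then a $\gamma\geq1$ such that
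\begin{equation}\label{doub}
v(Kr)\leq CK^\gamma v(r),\qquad Kh(r)\leq h(Kr)\leq CK^{1+\gamma/\alpha}h(r),\qquad\forall r>0,\:K\geq1.
\end{equation}
Put $r_t:=h^{-1}(t)$. Since $h(r_t/2)\leq t\leq h(2r_t)$, we have
\begin{equation}\label{rt}
h(r_t)\asymp t,\qquad v(r_t)^{-1/\alpha}\asymp r_t/t.
\end{equation}

\paragraph{Local times.} We use the following standard facts; see \cite[Section 2.1]{CHKtime} and \cite[Theorem 6.2.1]{FOT}. The process $X$ hits every point. The function $L_s(\cdot)$ is the density of the occupation measure with respect to $\mu$. Each $L_\cdot(z)$ is a continuous additive functional that grows only when $X$ is at $z$, and $L_\infty(z)=\infty$. The trace of $X$ on a finite set $G$, with clock $\sum_{z\in G}L_\cdot(z)$, is the Markov chain of the electrical network with effective resistance $R|_{G\times G}$.

The formulae for networks with two and three vertices thus apply. For $x\neq y$, the variable $L_{\tau_y}(x)$ is exponential with mean $R(x,y)$ under $P_x$, and for all $x,y,z$,
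\begin{equation}\label{green}
E_xL_{\tau_y}(z)=\tfrac12\left(R(x,y)+R(z,y)-R(x,z)\right)\leq R(x,y).
\end{equation}
By the strong Markov property, the left-hand side equals $P_x(\tau_z<\tau_y)R(z,y)$. Hence
\begin{equation}\label{ruin}
P_x(\tau_z<\tau_y)\leq R(x,y)/R(z,y),\qquad z\neq y.
\end{equation}

\paragraph{The heat kernel.} Almost surely, $\nu$ is locally finite and has full support. The clock $A$ is then continuous and strictly increasing, $X^\nu_{A_s}=X_s$, and $X^\nu$ is the Hunt process of $\mathcal{E}$ on $L^2(F,\nu)$. By \cite[Theorem 10.4]{Kig}, it has a jointly continuous, symmetric transition density, which satisfies the Chapman-Kolmogorov equation and has $p^\nu_t(x,\cdot)$ in the domain of the form. So
\[p_t^\nu(x,x)=\|p^\nu_{t/2}(x,\cdot)\|_{L^2(\nu)}^2,\]
and this is non-increasing in $t$. The spectral theorem and $\xi e^{-t\xi}\leq1/t$ show that $p^\nu_t(x,\cdot)$ has energy at most $p_t^\nu(x,x)/t$. By the definition of $R$, therefore,
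\begin{equation}\label{holder}
\left|p_t^\nu(x,y)-p_t^\nu(x,z)\right|^2\leq R(y,z)\,p_t^\nu(x,x)/t.
\end{equation}

\paragraph{The stable measure.} For measurable $f\geq0$, the exponential formula for Poisson processes reads
\begin{equation}\label{laplace}
\mathbf{E}\exp\left(-\int f\,d\nu\right)=\exp\left(-\Gamma(1-\alpha)\int f^\alpha d\mu\right).
\end{equation}
Apply this to multiples of the indicator of a ball. Since $V^{-2}=\int_0^\infty\lambda e^{-\lambda V}d\lambda$ and $\mathbf{1}_{\{V>M\}}\leq2(1-e^{-V/M})$, we get
\begin{equation}\label{vol}
\mathbf{E}\left(V(x,r)^{-2}\right)^{1/2}\leq Cv(r)^{-1/\alpha},\qquad\mathbf{P}\left(V(x,r)>M\right)\leq Cv(r)M^{-\alpha}.
\end{equation}

Next, define the \emph{weight} of the path of $X$ up to time $s$ by
\[\Lambda_s:=\Gamma(1-\alpha)\int_FL_s(z)^\alpha\mu(dz).\]
For a stopping time $\sigma$ of $X$ and $\lambda>0$, \eqref{laplace} gives $\mathbf{E}e^{-\lambda A_\sigma}=e^{-\lambda^\alpha\Lambda_\sigma}$. Consequently
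\begin{equation}\label{markov}
e^{-\lambda t}\,\mathbb{P}_x(A_\sigma\leq t)\leq E_xe^{-\lambda^\alpha\Lambda_\sigma}\leq\mathbb{P}_x(A_\sigma<t)+e^{-\lambda t}.
\end{equation}
The piece of path between times $s$ and $s'$ has a weight too, defined using $L_{s'}-L_s$. Weights have two evident properties.
\begin{description}
\item[W1] If a path is cut into pieces, its weight is at most the sum of their weights, because $(b+b')^\alpha\leq b^\alpha+b'^\alpha$.
\item[W2] The weight of a path is at least the total weight of any pieces that lie in pairwise disjoint sets, because their local times have disjoint supports.
\end{description}

\section{Local time estimates}\label{ltsec}

The first lemma says that $X$ is likely to collect local time at a given nearby point before it leaves a ball.

\begin{lemma}\label{lt}
For all $z,u\in F$, $r>0$ and $\ell\geq0$,
\[P_z\left(L_{T(u,r)}(u)\leq\ell\right)\leq C\,\frac{R(z,u)+\ell}{r}.\]
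\end{lemma}

\begin{proof}
We may assume that $R(z,u)<r$. Write $T=T(u,r)$, and let $W$ be a maximal $r/2$-separated subset of the sphere $\{w:\:R(u,w)=r\}$. The balls $B(w,r/4)$, $w\in W$, are disjoint subsets of $B(u,2r)$, so $|W|\leq C$ by UVD.

If $L_T(u)\leq\ell$, then $T$ is finite and $X_T$ lies on the sphere, within $r/2$ of some $w\in W$. By \eqref{ruin}, the process then reaches $w$ before $u$ with conditional probability at least $1/2$, in which case $L_{\tau_w}(u)=L_T(u)$. Thus
\[\tfrac12P_z\left(L_T(u)\leq\ell\right)\leq\sum_{w\in W}P_z\left(L_{\tau_w}(u)\leq\ell\right)\leq\sum_{w\in W}\Big(P_z(\tau_w<\tau_u)+P_u\left(L_{\tau_w}(u)\leq\ell\right)\Big).\]
In each summand, the first term is at most $R(z,u)/r$ by \eqref{ruin}, and the second equals $1-e^{-\ell/r}\leq\ell/r$.
\end{proof}

We now bound the weight of one step of a chain from each side.

\begin{lemma}\label{step}
Let $z\in F$ and $r,\rho,\lambda>0$.\\
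(a) It holds that $E_z\exp\left(-\lambda^\alpha\Lambda_{T(z,r)}\right)\leq C\rho/r+\exp\left(-c(\lambda h(\rho))^\alpha\right)$.\\
(b) If $R(z,u)\leq\rho$, then $E_z\exp\left(-\lambda^\alpha\Lambda_{\tau_u}\right)\geq\frac34-C(\lambda h(\rho))^\alpha$.
\end{lemma}

\begin{proof}
(a) We may assume that $\rho\leq r/2$. Write $T=T(z,r)$ and $B=B(z,\rho)$. For $u\in B$ we have $T(u,r/2)\leq T$, so $P_z(L_T(u)\leq\rho)\leq C\rho/r$ by Lemma \ref{lt}. Restricting the integral that defines $\Lambda_T$ to $B$ and applying Jensen's inequality, we find
\[E_ze^{-\lambda^\alpha\Lambda_T}\leq\frac{1}{\mu(B)}\int_BE_ze^{-c\lambda^\alpha\mu(B)L_T(u)^\alpha}\mu(du)\leq\frac{C\rho}{r}+e^{-c\lambda^\alpha\mu(B)\rho^\alpha}.\]
Finally, $\mu(B)\rho^\alpha\asymp h(\rho)^\alpha$.

(b) By Lemma \ref{lt} with $\ell=0$, there is a constant $K$ such that $P_z(\tau_u<T(u,K\rho))\geq3/4$. On this event, $L_{\tau_u}$ vanishes outside $B(u,K\rho)$. Using $e^{-b}\geq1-b$, we obtain
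\[E_ze^{-\lambda^\alpha\Lambda_{\tau_u}}\geq\frac34-C\lambda^\alpha\int_{B(u,K\rho)}E_z\left(L_{\tau_u}(w)^\alpha\right)\mu(dw).\]
By \eqref{green} and Jensen's inequality, the integrand is at most $\rho^\alpha$. So the integral is at most $Ch(\rho)^\alpha$.
\end{proof}

\section{Annealed exit and hitting time estimates}\label{travelsec}

Both parts of the next result come from cutting the path into $n$ steps and applying \eqref{markov} with $\lambda=n/t$.

\begin{propn}\label{travel}
There are constants $a_1\geq1$ and $a_2>0$ such that the following hold for all $x,y\in F$, $t>0$ and integers $n\geq1$, where $D:=d(x,y)$.\\
(a) If $a_1t/n\leq h((D/n)^{1/\beta})$, then $\mathbb{P}_x\left(\sup_{s\leq t}d(x,X^\nu_s)\geq D/2\right)\leq e^{-n}$.\\
(b) If GMC holds and $a_2t/n>h((D/n)^{1/\beta})$, then $\mathbb{P}_x\left(A_{\tau_y}<t\right)\geq2^{-n-2}$.
\end{propn}

\begin{proof}
Set $\lambda:=n/t$. We may assume that $D>0$, since otherwise (a) is vacuous and (b) is trivial.

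(a) For $0\leq k\leq n$, let $\sigma_k$ be the first time at which $d(x,X_s)=kD/(2n)$. These times are finite and increasing, since $X$ is continuous and hits $y$. The event in question is $\{A_{\sigma_n}\leq t\}$. By MC, we can choose $r=c(D/n)^{1/\beta}$ so that $R(z,w)\leq r$ implies $d(z,w)<D/(4n)$.

For $k<n$, consider the piece of path from time $\sigma_k$ until it first leaves $B(X_{\sigma_k},r)$. This piece lies in the shell
\[\left\{z:\:\left|d(x,z)-\frac{kD}{2n}\right|<\frac{D}{4n}\right\},\]
so it ends before $\sigma_{k+1}$. The shells are disjoint, and so W2 and the strong Markov property of $X$ give
\[E_xe^{-\lambda^\alpha\Lambda_{\sigma_n}}\leq\left(\sup_{z\in F}E_ze^{-\lambda^\alpha\Lambda_{T(z,r)}}\right)^n.\]
Apply Lemma \ref{step}(a) with $\rho$ a small constant multiple of $r$, so that the first term there is at most $e^{-2}/2$. By \eqref{doub} and the hypothesis, $\lambda h(\rho)\geq ca_1$, so the second term is also at most $e^{-2}/2$ once $a_1$ is large. Now \eqref{markov} yields $\mathbb{P}_x(A_{\sigma_n}\leq t)\leq e^ne^{-2n}=e^{-n}$.

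(b) Take equally spaced points $x=x_0,x_1,\dots,x_n=y$ on a geodesic. By MC, we have $R(x_{k-1},x_k)\leq\rho:=C(D/n)^{1/\beta}$. By \eqref{doub} and the hypothesis, $\lambda h(\rho)\leq Ca_2$, so the lower bound in Lemma \ref{step}(b) is at least $1/2$ once $a_2$ is small.

Run $X$ until it has visited $x_1,\dots,x_n$ in this order, which takes time at least $\tau_y$. Then W1 and the strong Markov property give
\[E_xe^{-\lambda^\alpha\Lambda_{\tau_y}}\geq\prod_{k=1}^nE_{x_{k-1}}e^{-\lambda^\alpha\Lambda_{\tau_{x_k}}}\geq2^{-n}.\]
Now \eqref{markov} yields $\mathbb{P}_x(A_{\tau_y}<t)\geq2^{-n}-e^{-n}\geq2^{-n-2}$.
\end{proof}

\section{Annealed heat kernel estimates}\label{hksec}

Throughout this section, fix $x,y\in F$ and $t>0$, and write $D=d(x,y)$.

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Averaging \eqref{holder} over $z\in B(y,r)$ with respect to $\nu$ shows that, for every $r>0$,
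\begin{equation}\label{avg}
p_t^\nu(x,y)\leq\frac{P_x^\nu\left(X_t^\nu\in B(y,r)\right)}{V(y,r)}+\sqrt{\frac{r\,p_t^\nu(x,x)}{t}}.
\end{equation}
First apply this on the diagonal with $r=r_t$. Bounding the square root by $\frac12(r_t/t+p_t^\nu(x,x))$ gives $p_t^\nu(x,x)\leq2/V(x,r_t)+r_t/t$. Hence, by \eqref{vol} and \eqref{rt},
\begin{equation}\label{diag}
\mathbf{E}\left(p_t^\nu(x,x)\right)\leq Cr_t/t.
\end{equation}
Next take $r=\delta r_t$ in \eqref{avg}, where $\delta\in(0,1]$. We take expectations, apply the Cauchy-Schwarz inequality to each term, and use \eqref{vol}, \eqref{doub}, \eqref{rt} and \eqref{diag}. The result is
\begin{equation}\label{upper}
\mathbf{E}\left(p_t^\nu(x,y)\right)\leq\frac{Cr_t}{t}\left(\delta^{-\gamma/\alpha}\,\mathbb{P}_x\left(X_t^\nu\in B(y,\delta r_t)\right)^{1/2}+\delta^{1/2}\right).
\end{equation}
With $\delta=1$, this proves the claim when $N(a_1)$ is below any fixed constant.

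Otherwise, let $n$ be a large element of the set defining $N(a_1)$, and put $\delta=e^{-\varepsilon n}$ with $\varepsilon:=\alpha/(4\gamma)$. Since $t\leq nh(D^{1/\beta})\leq h(nD^{1/\beta})$, we have $\delta r_t\leq ne^{-\varepsilon n}D^{1/\beta}$. So by MC, once $n$ exceeds a constant, every point of $B(y,\delta r_t)$ is within $d$-distance $D/2$ of $y$. By Proposition \ref{travel}(a), the probability in \eqref{upper} is then at most $e^{-n}$, and
\[\mathbf{E}\left(p_t^\nu(x,y)\right)\leq\frac{Cr_t}{t}\left(e^{-n/4}+e^{-\varepsilon n/2}\right).\]
Optimising over $n$ completes the proof.
\end{proof}

\subsection{Proof of the lower bound}

The counterpart of \eqref{avg} is the following inequality.

\begin{lemma}\label{quenched}
For $\mathbf{P}$-a.e.\ $\nu$ and every $r>0$,
\[V(y,r)\,p_t^\nu(x,y)\geq P_x^\nu\left(A_{\tau_y}<t\right)-2P_y^\nu\left(A_{T(y,r)}\leq t\right).\]
\end{lemma}

\begin{proof}
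The process $X^\nu$ hits $y$ at time $H:=A_{\tau_y}$. By its strong Markov property,
\[p_t^\nu(x,z)\geq E_x^\nu\left(p^\nu_{t-H}(y,z)\mathbf{1}_{\{H<t\}}\right)\]
for $\nu$-a.e.\ $z$, and so for a dense set of $z$. Let $z\to y$ in this set. By Fatou's lemma and the monotonicity of $s\mapsto p_s^\nu(y,y)$,
\begin{equation}\label{hit}
p_t^\nu(x,y)\geq P_x^\nu(H<t)\,p_t^\nu(y,y).
\end{equation}
Moreover, with $q:=P_y^\nu(A_{T(y,r)}\leq t)$, the Cauchy-Schwarz inequality gives
\[1-2q\leq(1-q)^2\leq\left(\int_{B(y,r)}p^\nu_{t/2}(y,z)\nu(dz)\right)^2\leq V(y,r)\,p_t^\nu(y,y).\]
Combining this with \eqref{hit} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
The right-hand side in Lemma \ref{quenched} is at most $1$. Considering separately the cases $V(y,r)\leq M$ and $V(y,r)>M$, and taking expectations, we deduce that for every $M>0$,
\[M\,\mathbf{E}\left(p_t^\nu(x,y)\right)\geq\mathbb{P}_x\left(A_{\tau_y}<t\right)-2\mathbb{P}_y\left(A_{T(y,r)}\leq t\right)-\mathbf{P}\left(V(y,r)>M\right).\]
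For $\delta\in(0,1]$, choose $r=r_t/\delta^2$ and $M=(v(r)/\delta)^{1/\alpha}$. The last probability is at most $C\delta$ by \eqref{vol}. For the middle one, use \eqref{markov} and Lemma \ref{step}(a) with $\lambda=1/t$ and $\rho=r_t/\delta$. Since $\lambda h(\rho)\geq c/\delta$, we get
\[\mathbb{P}_y\left(A_{T(y,r)}\leq t\right)\leq C\left(\delta+e^{-c\delta^{-\alpha}}\right)\leq C\delta.\]
Also, \eqref{doub} and \eqref{rt} give $M\leq C\delta^{-\kappa}t/r_t$, where $\kappa:=(2\gamma+1)/\alpha$. So there is a constant $C_0\geq1$ such that
\[M\,\mathbf{E}\left(p_t^\nu(x,y)\right)\geq\mathbb{P}_x\left(A_{\tau_y}<t\right)-C_0\delta.\]

We may assume that $N(a_2)$ is finite. Then Proposition \ref{travel}(b) applies with $n=N(a_2)+1$. Taking $\delta=2^{-n-3}/C_0$, we conclude that
\[\mathbf{E}\left(p_t^\nu(x,y)\right)\geq\frac{2^{-n-3}}{M}\geq\frac{cr_t}{t}\,2^{-(\kappa+1)n}.\qedhere\]
\end{proof}

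\begin{rem}
As in \cite{CHK}, the on-diagonal bounds do not require $X$ to be a diffusion. Continuity of paths was used only in Proposition \ref{travel}(a), which is not needed when $x=y$, and in Lemma \ref{lt}. To avoid it in the lemma, let $W$ be the union over $k\geq0$ of maximal $2^{k-1}r$-separated subsets of $B(u,2^{k+1}r)\setminus B(u,2^kr)$. The $k$th subset contributes at most $C2^{-k}(R(z,u)+\ell)/r$ to the sum, and the rest of the argument is unchanged.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ACK} S.~Andres, D.~A.~Croydon and T.~Kumagai, \emph{Heat kernel fluctuations and quantitative homogenization for the one-dimensional Bouchaud trap model}, arXiv:2310.11115.

\bibitem{BB} M.~T.~Barlow and R.~F.~Bass, \emph{The construction of Brownian motion on the Sierpinski carpet}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{25} (1989), 225--257.

\bibitem{BCK} M.~T.~Barlow, T.~Coulhon and T.~Kumagai, \emph{Characterization of sub-Gaussian heat kernel estimates on strongly recurrent graphs}, Comm. Pure Appl. Math. \textbf{58} (2005), 1642--1677.

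\bibitem{Cab} M.~Cabezas, \emph{Sub-Gaussian bound for the one-dimensional Bouchaud trap model}, Braz. J. Probab. Stat. \textbf{29} (2015), 112--131.

\bibitem{Cer} J.~\v{C}ern\'y, \emph{The behaviour of aging functions in one-dimensional Bouchaud's trap model}, Comm. Math. Phys. \textbf{261} (2006), 195--224.

\bibitem{CHKtime} D.~A.~Croydon, B.~M.~Hambly and T.~Kumagai, \emph{Time-changes of stochastic processes associated with resistance forms}, Electron. J. Probab. \textbf{22} (2017), no.~82; arXiv:1609.02120.

\bibitem{CHK} D.~A.~Croydon, B.~M.~Hambly and T.~Kumagai, \emph{Heat kernel estimates for FIN processes associated with resistance forms}, Stochastic Process. Appl. \textbf{129} (2019), 2991--3017. Numbering follows the preprint, arXiv:1711.09506.

\bibitem{FIN} L.~R.~G.~Fontes, M.~Isopi and C.~M.~Newman, \emph{Random walks with strongly inhomogeneous rates and singular diffusions: convergence, localization and aging in one dimension}, Ann. Probab. \textbf{30} (2002), 579--604.

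\bibitem{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda, \emph{Dirichlet forms and symmetric Markov processes}, second ed., de Gruyter, Berlin, 2011.

\bibitem{KS} H.~Kesten and F.~Spitzer, \emph{A limit theorem related to a new class of self similar processes}, Z. Wahrsch. Verw. Gebiete \textbf{50} (1979), 5--25.

\bibitem{Kig} J.~Kigami, \emph{Resistance forms, quasisymmetric maps and heat kernel estimates}, Mem. Amer. Math. Soc. \textbf{216} (2012), no.~1015.

\bibitem{Kum} T.~Kumagai, \emph{Heat kernel estimates and parabolic Harnack inequalities on graphs and resistance forms}, Publ. Res. Inst. Math. Sci. \textbf{40} (2004), 793--818.

\bibitem{LS} B.~Li and Y.~Sun, \emph{Near-diagonal lower bounds do imply sub-Gaussian upper bounds for heat kernels: where analysis meets probability}, arXiv:2611.39189.

\end{thebibliography}

\end{document}
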